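# Thermal fluctuations in classical anharmonic crystals

Claude

*Autonomous unpublished manuscript*

## Analyticity and Borel summability at low temperature

**Abstract.** We consider a classical crystal in any dimension, with vector displacements and a stable finite range interaction that need not be convex, even, or nearly harmonic. The periodic partition function is shown to have no zeros in a sector of small complex temperatures that is independent of the volume. The free energy and the correlation functions have thermodynamic limits which are analytic in this sector. If the potential is analytic near the ground state, perturbation theory reproduces these limits up to an exponentially small error. If it is analytic in a cone and satisfies a virial inequality, the perturbation series are Borel summable to the exact limits. The proof is a multiscale expansion for a gas of complex dipoles.

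**Key words:** anharmonic crystals, nonconvex gradient models, dipole gas, renormalization group, Borel summability.

## 1 Introduction

Lattice dynamics describes a solid by an expansion in powers of the temperature $T$ around the harmonic crystal. The series is not expected to converge, so one may ask whether it determines the free energy at all. The main obstacle is the acoustic phonons, because of which strain correlations decay only like $|x|^{-d}$.

Albeverio, Gielerak, Holden, Kolsrud and Mebkhout [1] represented the anharmonic fluctuations as a gas of dipoles of bounded length, assuming that the Taylor remainders of the potential are Fourier transforms of measures. Their Proposition 3.2 gives a convergent expansion when the $\ell^1$ norm of the dipole interaction is small. Their Theorem 3.3 gives limiting correlation functions, analytic on a set of temperatures defined by the spectrum of a Kirkwood–Salsburg operator. They leave open whether this set reaches low temperatures, and they raise the question of Borel summability. We do not use their estimates: for $d\ge2$ the dipole interaction is not absolutely summable, since its Fourier transform is discontinuous at the origin.

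For scalar models with even quartic interaction, the series is asymptotic [2] and the large distance behaviour is understood [3,4]. The pressure of the dilute dipole gas is analytic in the activity [5,6]. Borel summability was proved for a hierarchical $(\nabla\phi)^4$ model in [7]; see [8,9] for other quartic theories.

The work closest to ours is that of Adams, Buchholz, Kotecký and Müller [11], which extends [10] and is complemented by [12]. It treats nonconvex vector models at low temperature and proves smoothness and local convexity of the free energy, as well as a Gaussian scaling limit. Scaling limits at all temperatures for a class of even scalar potentials are obtained in [13]. These results concern real parameters. They give neither analyticity in $T$ nor a summation of the series.

For general finite range crystals we prove the following (Theorem 3.10 and its corollaries).

1. For every smooth stable potential, the free energy and the correlation functions converge and are analytic at all sufficiently low temperatures.
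2. If the potential is analytic near the ground state, the remainder of order $k$ of the series is at most $C^{k+1}k!\,|T|^k$, uniformly in the volume.
3. Under a global analyticity condition and a virial inequality, which allow nonconvex potentials and cubic terms, the series are Borel summable to the exact quantities.

The polymer expansion and the extraction of local terms follow Brydges and Yau [5] and Brydges [14]. From [11] we take a geometrically growing field scale and the idea of adapting the large field weights to the Gaussian integrations. Expansions in charge distributions appear in [1,15]. The new device is a norm on superpositions of exponentials with complex charges, which records the scale at which each charge was created. In this norm, integration with a complex covariance has norm at most one.

Section 2 sets up the model. Section 3 contains the expansion and the main theorem. Section 4 discusses the hypotheses.

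## 2 The harmonic approximation and the dipole representation. Finite volume

We label the sites of a Bravais lattice by $\mathbb Z^d$, $d\ge1$, and work on the torus $\Omega_n=(\mathbb Z/n\mathbb Z)^d$. Throughout, $n$ is a power of 2. Displacements are maps $u:\Omega_n\to\mathbb R^m$. We write $\nabla$ for forward differences, $(\cdot,\cdot)$ for the bilinear pairing, $*$ for the transpose, and $\|\cdot\|_Y$ for the $\ell^2(Y)$ norm, omitting $Y=\Omega_n$. Lattice distances are taken in the maximum norm.

Let $D$ be a real, translation invariant, finite range linear operator from $\mathbb R^m$-valued to $\mathbb R^\ell$-valued fields which annihilates constants. For instance, $Du(x)$ may be the list of differences $u(x+y)-u(x)$, $|y|\le R$. The energy relative to the crystal is
$$H(u)=\sum_{x\in\Omega_n}V(Du(x)).$$
A linear term in $V$ does not contribute, so we assume $V(0)=0$ and $V'(0)=0$. Let $V_2$ be the quadratic part of $V$, and put $A_0=D^*V''(0)D$.

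A real quadratic form $P$ on $\mathbb R^\ell$ is called *stable* if $\sum_xP(Du(x))\ge c\|\nabla u\|^2$ on all tori, with a fixed $c>0$.

**Hypothesis 0.** $V\in C^{\ell+4}(\mathbb R^\ell,\mathbb R)$, and for some stable $P$:

(H0α) $V\ge P$.

(H0β) $|\partial^\alpha V(z)|\le C\exp[C(V(z)-P(z)+|z|^2)]$ for $|\alpha|\le\ell+4$.

It follows that the symbol of $A_0$ satisfies $c|p|^2\le\hat A_0(p)\le C|p|^2$ on $[-\pi,\pi]^d$.

**Hypothesis 1.** $V$ is real analytic near $0$.

**Hypothesis 2.** $V$ is real on $\mathbb R^\ell$, and for some $r\ge2$, $c>0$ and stable $P$:

(H2α) $V$ extends holomorphically to the $c$-neighbourhood of $\{e^{i\theta}z:z\in\mathbb R^\ell,\ |\theta|<c\}$, and there $|V(z)|\le C(|z|^2+|z|^r)$.

(H2β) $z\cdot V'(z)\ge2P(z)+c(|z|^2+|z|^r)$ for real $z$.

By integration along rays and Cauchy's estimates, H2 implies H0 and H1.

For $\operatorname{Re}T>0$ let $Z_n(T)=\int e^{-H(u)/T}du$, the integral being over fields of mean zero. Let $Z_n^{fl}$ be the ratio of $Z_n$ to the same integral for $V_2$. A *source* is a finitely supported $\nu:\mathbb Z^d\to\mathbb C^m$ with sum zero, and $\nu_x$ is its translate by $x$, periodized. We study
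$$\psi_n(T)=n^{-d}\log Z_n^{fl}(T),\qquad G_n(\nu;T)=Z_n(T)^{-1}\int e^{(\nu,u)-H(u)/T}du .$$
The anharmonic part of the free energy per site is $-T\psi_n$. Imaginary sources give, up to prefactors, the dipole correlation functions of [1].

For $|\vartheta|\le\vartheta_0<\pi/2$ let $\mathbb E_\vartheta$ be the normalized complex Gaussian measure with weight $\exp[-\frac12e^{i\vartheta}(u,A_0u)]$. Put
$$\Xi_n(K,s,\nu)=\mathbb E_\vartheta\prod_{x}\big(1+K(Du(x))\big)\big(1+se^{(\nu_x,u)}\big),$$
$$K_g(z)=\exp\big[-e^{i\vartheta}\big(g^{-2}V(gz)-V_2(z)\big)\big]-1 .$$
For $g>0$ and $T=e^{-i\vartheta}g^2$, the substitution $u\to gu$ gives
$$Z_n^{fl}(T)=\Xi_n(K_g,0,0),\qquad Z_n^{fl}(T)\,G_n(\nu;T)=n^{-d}\,\partial_s\Xi_n(K_g,0,g\nu).\tag{2.1}$$

Let $M$ be a real positive definite matrix such that, for some $\zeta\in(0,1)$,
$$D^*MD\le(1-\zeta)\cos\vartheta\;A_0.\tag{2.2}$$
Let $\mathcal E$ be the Banach space of functions $K(z)=\int_{\mathbb C^\ell}e^{f\cdot z}\rho(df)$, where $\rho$ is a complex measure, with the quotient norm
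$$\|K\|_{\mathcal E}=\inf_\rho\int(1+|f|)^3\exp\big(\tfrac12\operatorname{Re}f\cdot M^{-1}\operatorname{Re}f\big)\,|\rho|(df).$$
We regard $f$ as a complex dipole moment. Functions with compactly supported $\rho$ are dense in $\mathcal E$. Cauchy's formula gives $\|z^\alpha\|_{\mathcal E}\le C_t\,\alpha!\,t^{-|\alpha|}$ for every $t>0$. Hence the Taylor series of such functions converge in $\mathcal E$, and polynomials are dense too.

The basic stability inequality is the following. There is $\eta=\eta(\zeta,\vartheta_0)>0$ such that, for every complex field $f$, $\mu=D^*f$, and real symmetric $0\le S\le A_0^{-1}$,
$$\operatorname{Re}\big[e^{-i\vartheta}(\mu,S\mu)\big]+\eta\,(\bar\mu,S\mu)\le(\operatorname{Re}f,M^{-1}\operatorname{Re}f).\tag{2.3}$$
Indeed, maximizing over $\operatorname{Im}\mu$ bounds the left side by
$$\Big(\cos\vartheta+\eta+\frac{\sin^2\vartheta}{\cos\vartheta-\eta}\Big)(\operatorname{Re}\mu,A_0^{-1}\operatorname{Re}\mu).$$
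The first factor tends to $1/\cos\vartheta$ as $\eta\to0$, and (2.2) gives $DA_0^{-1}D^*\le(1-\zeta)\cos\vartheta\,M^{-1}$.

Expand the product in $\Xi_n$. A term with $j$ sources is an integral of $\exp[\frac12e^{-i\vartheta}(\mu+\tilde\nu,A_0^{-1}(\mu+\tilde\nu))]$, where $\tilde\nu$ is a sum of $j$ distinct translates of $\nu$. We have $\|A_0^{-1/2}\tilde\nu\|^2\le C_\nu j$. The cross term is absorbed by the $\eta$ term of (2.3), and we obtain
$$|\Xi_n-1|\le\big[(1+\|K\|_{\mathcal E})(1+C_\nu|s|)\big]^{n^d}-1.\tag{2.4}$$

**Lemma 2.1.** *If $|\partial^\alpha K(z)|\le b\exp(\frac12z\cdot Mz-c|z|^2)$ for $|\alpha|\le\ell+4$, then $\|K\|_{\mathcal E}\le Cb$. Here $C$ depends only on $\ell$, $c$ and an upper bound for $M$.*

*Proof.* Let $(\chi_j)_{j\in\mathbb Z^\ell}$ be a partition of unity by translates of one smooth function of compact support. Write $\chi_jK=e^{Mj\cdot z}k_j(z)$. Completing the square shows that $k_j$ has $C^{\ell+4}$ norm at most $Cb\exp(-\frac12j\cdot Mj-\frac c2|j|^2)$. Its Fourier transform is bounded by a constant times this number times $(1+|p|)^{-\ell-4}$. Fourier inversion represents $\chi_jK$ with $f=Mj+ip$. The Gaussian weight in the norm is then $e^{j\cdot Mj/2}$, and the sum over $j$ converges. ∎

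**Lemma 2.2.** *Let $T=\tau^2e^{-i\varphi}$, $g=\tau e^{-i\theta}$ and $\vartheta=\varphi-2\theta$. Consider two cases.*

*(a) H0 holds, $\theta=0$ and $|\varphi|\le\varphi_0<\pi/2$.*

*(b) H2 holds, $\theta>0$ is small and fixed, and $\pi/4\le\varphi\le\pi/2+\theta^2$.*

*In both cases there is $M$ with $c\le M\le C$ and (2.2) such that, for small $\tau>0$,*
$$|\partial^\alpha K_g(z)|\le C\tau\exp\big(\tfrac12z\cdot Mz-c|z|^2\big),\qquad|\alpha|\le\ell+4.\tag{2.5}$$
*All constants, including $\zeta$, are uniform in $\varphi$. In case (b), the right sides of (2.1) are the analytic continuations in $T$ of the left sides.*

*Proof.* Put $W(z)=e^{i\varphi}V(e^{-i\theta}z)$. In case (a), $\operatorname{Re}W\ge\lambda P$ with $\lambda=\cos\varphi$. In case (b), Cauchy's estimate in $\theta$ gives
$$\operatorname{Re}W=\cos\varphi\,V+\theta\sin\varphi\;z\cdot V'+O\big(\theta^2(|z|^2+|z|^r)\big).$$
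If $\cos\varphi<0$, the first term can be included in the error. By (H2β), $\operatorname{Re}W\ge\lambda P$ with $\lambda=\max(\cos\varphi,0)+2\theta\sin\varphi$.

In both cases $\lambda\ge c$, $W_0:=\operatorname{Re}W-\lambda P\ge0$, and $|\partial^\alpha W|\le Ce^{C(W_0+|z|^2)}$. Looking near $z=0$ we also get $\cos\vartheta\,V_2\ge\lambda P$. Define
$$\tfrac12z\cdot Mz=\cos\vartheta\,V_2(z)-\lambda P(z)+\kappa|z|^2 .$$
For small $\kappa>0$, the stability of $P$ gives (2.2).

Now $1+K_g=e^{-Y}$ with $Y(z)=\tau^{-2}W(\tau z)-e^{i\vartheta}V_2(z)$, and
$$|e^{-Y}|=e^{\frac12z\cdot Mz-\kappa|z|^2-\tau^{-2}W_0(\tau z)},\qquad|\partial^\alpha Y|\le C\tau(1+|z|)^3e^{CW_0(\tau z)+C\tau^2|z|^2}.$$
The second bound follows from Taylor's formula if $|\tau z|\le1$, and from $\tau^{-2}\le\tau|z|^3$ otherwise. The chain rule gives (2.5) for $\alpha\ne0$. For $\alpha=0$ use $|K_g|\le|Y|(1+|e^{-Y}|)$ if $|\tau z|\le1$, and $|K_g|\le\tau|z|(1+|e^{-Y}|)$ otherwise.

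Finally, in case (b) consider $g^{m(n^d-1)}\int e^{g(\nu,u)-H(gu)/T}du$ with $g$ and $T$ independent. For $\pi/4\le\varphi<\pi/2$ the lower bound on $\operatorname{Re}W$ holds for all rotation angles in $[0,\theta]$. The integral is therefore continuous on the sector $-\theta\le\arg g\le0$ and holomorphic inside. It does not depend on $|g|$, so it does not depend on $g$. For $\arg g=-\theta$ it is holomorphic in $T$ when $\pi/4<\varphi<\pi/2+\theta^2$. The same applies to the harmonic integral. ∎

## 3 Infinite volume limit. The multiscale expansion

In Sections 3.1–3.4 we fix $D$, $A_0$, $\vartheta_0$ and $\zeta$. We shall choose a small number $\sigma$, then a large number $h$, and then a large power of two $L\ge1/\sigma$. Constants $c,C$ do not depend on these three parameters, while $c',C'$ may. None of them depends on $n$, the scale, $\vartheta$ or $M$. We assume $n\ge L^2$ and define $N\ge1$ by $L^{N+1}\le n<L^{N+2}$.

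### 3.1 Decomposition of the covariance

The anharmonicity changes the elastic constants. To allow for this, let $q$ be a complex symmetric $dm\times dm$ matrix with $|q|\le\sigma$, and put
$$A_q=e^{i\vartheta}A_0+\nabla^*q\nabla .$$
Set $t_k=(\sigma L^k)^2$ for $1\le k\le N$, $t_{N+1}=\infty$, and
$$v_k(p)=\min(t_k,|p|^{-2}),\qquad S_k=\int_0^{t_k}e^{-tA_0}dt .$$
Then $cv_k\le\hat S_k\le\hat A_0^{-1}$. The mode $p=0$ plays no role, since all charges below have sum zero.

**Lemma 3.1.** *There are symmetric translation invariant operators $C_0=0,\ C_1,\dots,C_N,\ C_{N+1}=A_q^{-1}$, continuous in $q$, such that $C_k$ has range at most $L^k/2$ for $k\le N$, and*
$$|\hat C_k-e^{-i\vartheta}\hat S_k|\le C\sigma v_k,\qquad|\hat C_k-\hat C_i|\le C_\sigma v_k\,(1+L^i|p|)^{-4d}\qquad(0\le i<k\le N+1).\tag{3.1}$$

*Proof.* The symbol of $A=e^{-i\vartheta}A_q$ is a trigonometric polynomial. It vanishes to second order at $0$ and has Hermitian part at least $c|p|^2$. Duhamel's formula gives
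$$|\partial_p^\alpha e^{-t\hat A}|\le C_\alpha(1+t)^{|\alpha|/2}e^{-ct|p|^2},\qquad|e^{-t\hat A}-e^{-t\hat A_0}|\le C\sigma t|p|^2e^{-ct|p|^2}.$$
Thus the operators $e^{-i\vartheta}\int_0^{t_k}e^{-tA}dt$ satisfy (3.1). It remains to truncate them for $k\le N$.

Let $\mathcal H_t$ be the kernel of $e^{-tA}$ on $\mathbb Z^d$. Integration by parts in $p$ gives, for every $j$,
$$|\nabla^\alpha\mathcal H_t(x)|\le C_{\alpha,j}(1+t)^{-(d+|\alpha|)/2}\big(1+|x|/\sqrt{1+t}\big)^{-j}.$$
Hence $\sum_{|x|\ge L^k/8}|\nabla^\alpha\mathcal H_t(x)|\le C_\alpha\sigma L^{-k|\alpha|}$ for $t\le t_k$. Take a smooth even $\chi$ which equals 1 for $|x|\le\frac14$ and 0 for $|x|\ge\frac12$, and put
$$C_k(x)=e^{-i\vartheta}\chi(x/L^k)\int_0^{t_k}\mathcal H_t(x)\,dt .$$
For $|\alpha|\le4d+2$, the difference $\nabla^\alpha$ of the discarded kernel has $\ell^1$ norm at most $C\sigma t_kL^{-k|\alpha|}$. Its symbol is therefore bounded by
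$$C\sigma t_k(1+L^k|p|)^{-4d-2}\le C\sigma v_k(1+L^k|p|)^{-4d},$$
and (3.1) is preserved. ∎

### 3.2 Dipole histories and their stability

A *$k$-block* is a cube of the standard paving of $\Omega_n$ with side $L^k$. Two sets *touch* if their distance is at most 1. A *$k$-polymer* is a nonempty union of $k$-blocks that is connected in this sense. For a union $X$ of $k$-blocks we use the following notation:

- $|X|$ is its number of blocks;
- $X^+$ is its $L^k/10$-neighbourhood;
- $\bar X$ is the smallest union of $(k+1)$-blocks containing it.

A polymer is *small* if $|X|\le2^{d+2}$, and *large* otherwise.

For $k\ge0$ put $h_k=2^kh$ and
$$\Lambda_ku=h_k^{-1}\big(L^{k(|\alpha|-1)}\nabla^\alpha u\big)_{1\le|\alpha|\le2d+1}.$$
Let $Y$ be a cube with side between $L^k/16$ and $L^k$. The one-dimensional Sobolev inequality, applied in each coordinate, gives
$$\max_Y|\nabla^\alpha u|\le Ch_kL^{-k(d/2+|\alpha|-1)}\|\Lambda_ku\|_Y,\qquad1\le|\alpha|\le d+1.\tag{3.2}$$
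For a charge distribution $\mu$ with sum zero let
$$|\mu|_k=\sup\{|(\mu,u)|:\ \|\Lambda_ku\|_B\le1\text{ for all $k$-blocks }B\}.$$
We have $\|\Lambda_ku\|_B\le CL^{-d/2}\|\Lambda_{k+1}u\|_{\bar B}$. For $|\alpha|\le d+1$ this follows from (3.2), and for larger $|\alpha|$ from the definition. In particular $|\mu|_{k+1}\le|\mu|_k$.

A *history of level $k$* is a list $\omega=(f,\xi_0,\dots,\xi_k)$ of complex fields. By adding zeros it is also a history of any higher level. Its partial and total charges are
$$\mu_j=D^*f+\sum_{i\le j}\Lambda_i^*\xi_i,\qquad\mu=\mu_k .$$
The field $f$ describes the original dipoles, and $\xi_i$ those created at scale $i$. Define the real quadratic form
$$w_k(\omega)=\tfrac12(\operatorname{Re}f,M^{-1}\operatorname{Re}f)+\sum_i\|\xi_i\|^2-\tfrac12\operatorname{Re}\sum_{j=1}^k\big(\mu_{j-1},(C_j-C_{j-1})\mu_{j-1}\big).$$
For $\omega$ of level $k$ this definition gives
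$$w_{k+1}(\omega,\xi_{k+1})=w_k(\omega)-\tfrac12\operatorname{Re}\big(\mu,(C_{k+1}-C_k)\mu\big)+\|\xi_{k+1}\|^2,\tag{3.3}$$
where $\mu$ is the total charge of $\omega$.

**Lemma 3.2.** *If $\sigma$ is small and $h\ge h(\sigma)$, then $w_k(\omega)\ge c_n\|\mu\|^2\ge0$ for $1\le k\le N+1$. The constant $c_n>0$ may depend on $n$ but not on $q$.*

*Proof.* Let $\mu^f=D^*f$. The sum over $j$ in $w_k$ equals
$$(\mu^f,C_k\mu^f)+2\sum_{i<k}\big(\mu^f,(C_k-C_i)\Lambda_i^*\xi_i\big)+\sum_{i,i'<k}\big(\Lambda_i^*\xi_i,(C_k-C_{\max(i,i')})\Lambda_{i'}^*\xi_{i'}\big).$$
Put $a^2=(\overline{\mu^f},S_k\mu^f)$. By (2.3) and (3.1), for small $\sigma$ the first term has real part at most $(\operatorname{Re}f,M^{-1}\operatorname{Re}f)-\eta a^2/2$.

The symbol of $\Lambda_i$ is bounded by $Ch_i^{-1}|p|(1+L^i|p|)^{2d}$. By (3.1) and the Schwarz inequality, the other two terms are bounded by $C_\sigma(ab+b^2)$, where
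$$b=\sum_ih_i^{-1}\|\xi_i\|\le2h^{-1}\Big(\sum_i\|\xi_i\|^2\Big)^{1/2}.$$
For large $h$ we obtain $w_k\ge\eta a^2/8+\frac12\sum_i\|\xi_i\|^2$. ∎

Let $X$ be a union of $k$-blocks, $1\le k\le N$. We consider functions $F(u)=\int e^{(\mu,u)}\rho(d\omega)$, where $\rho$ is a complex measure on histories of level $k$ whose fields are all supported in $X^+$. Put
$$\|F\|_{k,X}=\inf_\rho\int(1+|\mu|_k)^3e^{w_k(\omega)}|\rho|(d\omega),$$
$$E_{k+1}F(u)=\int e^{(\mu,u)+\frac12(\mu,(C_{k+1}-C_k)\mu)}\rho(d\omega).$$
By Lemma 3.2 these functions are entire. For large $L$, all charges are supported within distance $L^k/5$ of $X$.

**Lemma 3.3.** *(a) If $X$ and $Y$ do not touch, then $\|FF'\|_{k,X\cup Y}\le\|F\|_{k,X}\|F'\|_{k,Y}$. If $k<N$ and $\bar X$, $\bar Y$ do not touch, then $E_{k+1}(FF')=E_{k+1}F\cdot E_{k+1}F'$.*

*(b) $|E_{k+1}F(0)|\le\|F\|_{k,X}$. For $k<N$ we have $\|E_{k+1}F\|_{k+1,\bar X}\le\|F\|_{k,X}$, and representations of level $k$ suffice for this bound.*

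*(c) $E_{k+1}F$ does not depend on the representation of $F$. A quadratic polynomial is changed only by a constant. If $q$ and $F$ vary continuously, with $\|F\|_{k,X}$ bounded, then $E_{k+1}F$ varies continuously. Continuity of functions refers to locally uniform convergence in $u$.*

*Proof.* (a) Add the histories. All cross terms vanish because of the finite range of the $C_j$.

(b) This follows from (3.3), $w_{k+1}\ge0$ and $|\mu|_{k+1}\le|\mu|_k$.

(c) Replace $C_{k+1}-C_k$ by $t(C_{k+1}-C_k)$. For $0\le t\le1$, (3.3) and Lemma 3.2 bound the integrand by $\exp(w_k+\|\mu\|\|u\|-c_n\|\mu\|^2)$. The integral is thus holomorphic and uniformly bounded for $t$ in a fixed complex neighbourhood of $[0,1]$. Its Taylor coefficients at $t=0$ are $(2^jj!)^{-1}(\partial_u,(C_{k+1}-C_k)\partial_u)^jF$. The claims follow from the identity theorem and Vitali's theorem. ∎

The same proof applies to $E_1$ acting on representations of level 0 with bounded $f$. In that case $X$ is a union of 1-blocks, $\bar X=X$, and the weight is $(1+|\mu|_1)^3e^{w_0}$.

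### 3.3 One step of the expansion

A linear form in $u$ has *size* $\kappa$ at level $k$ on a set $Y$ if it is bounded by $\kappa\|\Lambda_ku\|_Y$. It then equals $(\xi,\Lambda_ku)$ for some $\xi$ supported in $Y$ with $\|\xi\|\le\kappa$. For a polynomial $J$ of degree at most two, let $[J]_{k,Y}$ be the infimum of $\sum|c_i|$ over all ways of writing $J=\sum c_il_i^{j_i}$ with $j_i\in\{0,1,2\}$ and $l_i$ of size 1.

**Lemma 3.4.** *Consider representations $\int e^{(\xi,\Lambda_ku)}\rho(d\xi)$ with $\xi$ supported in $Y$.*

*(a) A product of at most three linear forms of sizes $\kappa_i$ has a representation with $\|\xi\|\le3$ and total variation at most $\prod\kappa_i$.*

*(b) Let $\lambda\ge1$ and $[J]_{k,Y}\le c_\lambda$. Then $J$ and $e^J-1$ have representations with $\int e^{\lambda\|\xi\|^2}d|\rho|\le C_\lambda[J]_{k,Y}$. For $e^J-1-J$ the bound is $C_\lambda[J]_{k,Y}^2$.*

*Proof.* (a) Normalize each factor and use $l=\frac1{2\pi i}\oint_{|t|=1}e^{tl}t^{-2}dt$.

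(b) Suppose first that $\sum|c_i|\le\delta$, and write $l_i=(\xi^{(i)},\Lambda_ku)$. Up to a factor of modulus at most $e^\delta$, $e^J$ is the expectation of $e^{(\xi,\Lambda_ku)}$ with
$$\xi=\sum_{j_i=1}c_i\xi^{(i)}+\sum_{j_i=2}\sqrt{2c_i}\,\mathcal G_i\,\xi^{(i)},$$
where the $\mathcal G_i$ are independent standard Gaussians. The mean of $\xi$ has norm at most $\delta$, and its covariance has trace at most $2\delta$. For a small $\delta=\delta(\lambda)$, the expectation of $e^{\lambda\|\xi\|^2}$ is at most 2. Apply this to $tJ$ on the circle $|t|=\delta/(2[J]_{k,Y})$ and use Cauchy's formula in $t$. ∎

For a $k$-block $B$ put
$$Q_k(q)(B)=\tfrac12\sum_{x\in B}\nabla u(x)\cdot q\nabla u(x),$$
and let $Q_k(q)$ vanish on all other polymers. By (3.2), $[Q_k(q)(B)]_{k,B}\le Ch_k^2|q|$.

In each small $k$-polymer $X$ choose a block $B_X$, covariantly under translations by $L^k\mathbb Z^d$. Use local coordinates near $X$. Let $\pi u$ be the polynomial of degree at most $d$ with
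$$\sum_{x\in B_X}\nabla^\alpha(u-\pi u)(x)=0,\qquad1\le|\alpha|\le d .$$
This triangular system determines $\pi u$ up to a constant. Let $u_x$ be the linear function with gradient $\nabla u(x)$. If $F=F_0+F_1+F_2+\dots$ is the Taylor series of a function whose charges lie within distance $L^k/5$ of $X$, set
$$\operatorname{Loc}F=F_0+F_1(\pi u)+L^{-kd}\sum_{x\in B_X}F_2(u_x).\tag{3.4}$$
The last term equals $Q_k(q[F])(B_X)$ for a symmetric matrix $q[F]$.

**Lemma 3.5.** *Let $1\le k<N$, let $X$ be a small $k$-polymer, and put $F'=E_{k+1}F$. Then*
$$\|F'-\operatorname{Loc}F'\|_{k+1,\bar X}\le CL^{-d-1/2}\|F\|_{k,X},$$
$$[\operatorname{Loc}F']_{k+1,\bar X^+}+h_k^2\,|q[F']|\le C\|F\|_{k,X}.$$

*Proof.* By (3.3) it suffices to prove these bounds for $F'=e^l$, $l=(\mu,u)$, with $\|F\|_{k,X}$ replaced by $(1+|\mu|_k)^3e^{w_{k+1}(\omega)}$.

Let $\hat X$ be a cube of side $CL^k$ containing all $k$-blocks that touch $X$. Given a field $\phi$, subtract its mean on $\hat X$ and multiply by a smooth cutoff on the scale $L^k$ which equals 1 on the support of $\mu$. The Poincaré inequality gives
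$$|(\mu,\phi)|\le C|\mu|_k\,\|\Lambda_k\phi\|_{\hat X}.\tag{3.5}$$
On $\hat X$, downward induction in $|\alpha|$ gives
$$|\nabla^\alpha(u-\pi u)|\le CL^{k(d+1-|\alpha|)}\max_{\hat X}|\nabla^{d+1}u|,\qquad1\le|\alpha|\le d+1 .$$
Similarly $|\nabla(u-u_x)|\le CL^k\max_{\hat X}|\nabla^2u|$.

For large $L$, $\hat X$ lies in a cube of side $L^{k+1}/16$ inside $\bar X^+$. We apply (3.2) at level $k+1$ on that cube to the derivatives of order at most $d+1$. The higher derivatives gain a factor $2L^{-d-1}$ by the definition of $\Lambda_k$. By (3.5), the forms
$$l,\qquad(\mu,u-u_x),\qquad(\mu,u-\pi u)$$
therefore have, at level $k+1$ on $\bar X^+$, the respective sizes
$$\kappa:=C|\mu|_kL^{-d/2},\qquad C|\mu|_kL^{-d/2-1},\qquad C|\mu|_kL^{-d-1/2}.$$
Here we used $3d/2\ge d+\frac12$. These sizes give the bound on $\operatorname{Loc}e^l$. The bound on $q[e^l]$ follows from (3.5) with $\phi$ linear.

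Next,
$$e^l-\operatorname{Loc}e^l=\big(e^l-1-l-\tfrac12l^2\big)+(\mu,u-\pi u)+\tfrac12L^{-kd}\sum_{x\in B_X}(\mu,u-u_x)(\mu,u+u_x).$$
Since $\bar X$ is small, $|\Lambda_{k+1}^*\xi|_{k+1}\le C\|\xi\|$ for $\xi$ supported in $\bar X^+$. In particular $|\mu|_{k+1}\le C\kappa$. By Lemma 3.4(a), the last two terms have norm at most $CL^{-d-1/2}(1+|\mu|_k)^2$.

We claim that the first term has norm at most $C\kappa^3e^{w_{k+1}(\omega)}$. If $\kappa>1$, estimate its four summands separately. If $\kappa\le1$, write it as
$$\tfrac12\int_0^1(1-t)^2\,l^3e^{tl}\,dt .$$
Represent $e^{tl}$ by the history $t\omega$, and $l^3$ by Lemma 3.4(a) at level $k+1$. By Lemma 3.2, $w_{k+1}(t\omega)=t^2w_{k+1}(\omega)\le w_{k+1}(\omega)$. This proves the claim, and $\kappa^3\le C|\mu|_k^3L^{-d-1/2}$ completes the proof. ∎

Put $\gamma=4L^d$.

**Lemma 3.6.** *(a) If $X$ is large, then $|\bar X|\le|X|/2$.*

*(b) Let $(U_\iota)$ be a finite family of polymers with weights $a_\iota\ge0$, and suppose that*
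$$a:=\sup_B\sum_{U_\iota\supset B}(e\gamma)^{|U_\iota|}a_\iota\le3^{-d}.$$
*Consider the subfamilies with at least two members whose union $U$ is connected and contains a given block. The sum of $\gamma^{|U|}\prod a_\iota$ over them is at most $3^da^2$.*

*Proof.* (a) There is a walk through all blocks of $X$ with at most $2|X|$ entries. Any $L$ consecutive entries meet at most $2^d$ blocks of the next scale. Thus $|\bar X|\le2^d(2|X|/L+1)\le|X|/2$.

(b) Choose a spanning tree, rooted at a member containing the given block, and sum from the leaves. By induction on the depth, the trees rooted at a given block contribute at most $a$, because the children of $\iota$ contribute at most $e^{3^da|U_\iota|}\le e^{|U_\iota|}$. If the root must have a child, its factor is $e^{3^da|U_\iota|}-1\le3^da\,e^{|U_\iota|}$. ∎

An *activity* $K_k$ assigns a function $K_k(X)$ to each $k$-polymer, covariantly under translations by $L^k\mathbb Z^d$. Put
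$$\|K_k\|_k=\sup_B\sum_{X\supset B}\gamma^{|X|}\|K_k(X)\|_{k,X},\qquad\operatorname{Exp}K_k=\sum_{\{X_i\}}\prod_iK_k(X_i).$$
The last sum runs over sets of mutually non-touching polymers, including the empty set.

**Proposition 3.7.** *Let $L$ be large, $1\le k<N$ and $y=h_k^2|q_k|+\|R_k\|_k\le c'$. There are a symmetric matrix $\dot q_k$, an activity $R_{k+1}$ and a number $z_k\ne0$ such that*
$$E_{k+1}\operatorname{Exp}\big(Q_k(q_k)+R_k\big)=z_k\operatorname{Exp}\big(Q_{k+1}(q_k+\dot q_k)+R_{k+1}\big),$$
$$h_k^2|\dot q_k|\le C\|R_k\|_k,\qquad\|R_{k+1}\|_{k+1}\le\tfrac12\|R_k\|_k+C'y^2 .$$
*Both $\dot q_k$ and $R_{k+1}$ depend continuously on $(q,q_k,R_k)$, in the sense of Lemma 3.3(c).*

*Proof.* Write $E=E_{k+1}$ and $K_k=Q_k(q_k)+R_k$. By Lemma 3.4, $\|K_k\|_k\le C'y$. For a $(k+1)$-block $U$, Lemma 3.3 gives
$$\sum_{B\subset U}EQ_k(q_k)(B)=Q_{k+1}(q_k)(U)+e_k,\qquad|e_k|\le C'y .$$
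Define
$$\dot q_k=\sum_{X\text{ small},\ B_X=B}q[ER_k(X)],$$
which does not depend on $B$ and is bounded by Lemma 3.5. For small $(k+1)$-polymers $U$ put
$$J(U)=1_{|U|=1}\big(Q_{k+1}(\dot q_k)(U)-e_k\big)-\sum_{X\text{ small},\ \bar X=U}\operatorname{Loc}ER_k(X).$$
Then $[J(U)]_{k+1,U^+}\le C'y$.

The sum $\sum_UJ(U)$ does not depend on $u$. Its quadratic terms cancel by the choice of $\dot q_k$. The linear term in (3.4) is a combination of the sums $\sum_{x\in B_X}\nabla^\alpha u(x)$, $\alpha\ne0$. Its coefficients do not change when $X$ is translated, so the translates add up to zero on the torus.

Multiply $E\operatorname{Exp}K_k$ by the nonzero constant $\prod_U[1+(e^{J(U)}-1)]$, expand, and group the factors into connected components. By Lemma 3.3(a) the result is $\operatorname{Exp}K_{k+1}$, where
$$K_{k+1}(U)=\sum E\Big[\prod_iK_k(X_i)\Big]\prod_j\big(e^{J(U_j)}-1\big).\tag{3.6}$$
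The sum runs over sets of mutually non-touching $X_i$ and sets of small $U_j$ with $\bigcup\bar X_i\cup\bigcup U_j=U$. Define $R_{k+1}=K_{k+1}-Q_{k+1}(q_k+\dot q_k)$.

The terms of (3.6) with one factor add up to
$$Q_{k+1}(q_k+\dot q_k)(U)+\sum_{\substack{X\text{ small}\\\bar X=U}}(1-\operatorname{Loc})ER_k(X)+\sum_{\substack{X\text{ large}\\\bar X=U}}ER_k(X)+\big(e^{J(U)}-1-J(U)\big).$$
A $(k+1)$-block contains $L^d$ blocks of scale $k$. By Lemma 3.5, the first sum has norm at most $CL^{-1/2}\|R_k\|_k\le\frac14\|R_k\|_k$. By Lemmas 3.3(b) and 3.6(a), the second has norm at most $L^d\gamma^{-1}\|R_k\|_k=\frac14\|R_k\|_k$. By Lemma 3.4(b), the last term has norm at most $C'y^2$.

In the remaining terms of (3.6), represent the first factor at level $k$, and the other factors by Lemma 3.4(b) with fields $\xi^{(j)}$ at level $k+1$. Each site lies in at most $C$ of the sets $U_j^+$, so $\|\sum_j\xi^{(j)}\|^2\le C\sum_j\|\xi^{(j)}\|^2$. Take $\lambda=C+1$ in Lemma 3.4(b). By (3.3), the term has norm at most
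$$\prod_i\|K_k(X_i)\|_{k,X_i}\prod_j(C'y).$$
Lemma 3.6(a) gives $(e\gamma)^{|\bar X|}\le C\gamma^{|X|}$. Hence Lemma 3.6(b) applies to the polymers $\bar X_i$ and $U_j$ with $a\le C'y$, and these terms contribute at most $C'y^2$.

The construction uses only finite sums, products, exponentials, Taylor coefficients and $E$. This gives the continuity. ∎

### 3.4 Absence of zeros

Let $\mathcal N$ be an open ball, centred at 0, in the space of sources supported in a given cube.

**Proposition 3.8.** *There is $\varepsilon>0$, and for each $\mathcal N$ there is $s_0>0$, such that*
$$0<|\Xi_n(K,s,\nu)|\le e^{n^d}$$
*for all $n$, $\|K\|_{\mathcal E}<\varepsilon$, $|s|<s_0$ and $\nu\in\mathcal N$.*

*Proof.* The upper bound and the case $n<L^2$ follow from (2.4). We may assume that $K$ has a compactly supported representing measure of weighted mass less than $\varepsilon$. The general case then follows by truncating the measure and applying Hurwitz's theorem to $t\mapsto\Xi_n(tK,ts,\nu)$.

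*The first integration.* For a 1-block $B$ let $J(B)=Q_1(q)(B)-e_0$, with the constant chosen so that $E_1J(B)=Q_1(q)(B)$. Then $[J(B)]_{0,B}\le C'|q|$. Put
$$F=\prod_x\big(1+K(Du(x))\big)\big(1+se^{(\nu_x,u)}\big)\prod_Be^{J(B)}.$$
Up to a nonzero factor, $\Xi_n$ is the expectation of $F$ for the complex Gaussian measure with covariance $A_q^{-1}$.

Expand $F$ in three kinds of factors, each represented at level 0.

- $K(Du(x))$ uses only $f(x)$. Assign to it the 1-block of $x$ and the weight $C'\varepsilon$.
- $se^{(\nu_x,u)}$ uses $\xi_0$, since $\nu=\Lambda_0^*\xi$ with $\xi$ supported in the given cube. Assign to it the 1-blocks meeting the translated cube and the weight $C_{\mathcal N}|s|$.
- $e^{J(B)}-1$ uses $\xi_0$, by Lemma 3.4(b) with $\lambda=3$. Assign to it $B$ and the weight $C'|q|$.

Factors of the first kind have disjoint supports, and so do those of the third kind. Those of the second kind have bounded overlap. Hence, in any product,
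$$\|\xi_0\|^2\le2\sum_B\|\xi^{(B)}\|^2+C_{\mathcal N}\cdot(\text{number of sources}).$$
After applying $E_1$, the norm of a product is therefore at most the product of the weights. Grouping into components and using Lemma 3.6(b), we obtain
$$E_1F=\operatorname{Exp}\big(Q_1(q)+R_1\big),\qquad\|R_1\|_1\le C'\big(\varepsilon+C_{\mathcal N}s_0+|q|^2\big),$$
with $R_1$ continuous in $q$.

In the representation of $F$, the field $f$ is bounded and $e^{\|\xi_0\|^2}$ is integrable. Since $\|\Lambda_0(\operatorname{Re}A_q)^{-1}\Lambda_0^*\|\le Ch^{-2}$, Fubini's theorem applies. It shows that the Gaussian expectation of $F$ equals $(E_{N+1}\cdots E_1F)(0)$.

*The choice of $q$.* Let $\delta>0$ be small, and take $\varepsilon=\delta^2/2$ and $C_{\mathcal N}s_0\le\delta^2/2$. Let $\mathcal Q$ be the compact convex set of lists $(q_1,\dots,q_N)$ with $h_k^2|q_k|\le\delta$. Given such a list, use the covariances with $q=q_1$. Define $R_2,\dots,R_N$ and $\dot q_1,\dots,\dot q_{N-1}$ by applying Proposition 3.7 successively to $(q_k,R_k)$. By induction,
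$$\|R_k\|_k\le8C'\delta^2\le\delta .$$
Put $q_k'=-\sum_{j=k}^{N-1}\dot q_j$. Then
$$h_k^2|q_k'|\le8CC'\delta^2\sum_{j\ge0}4^{-j}\le\delta .$$
So $(q_k)\mapsto(q_k')$ is a continuous map of $\mathcal Q$ into itself, and Brouwer's theorem gives a fixed point.

At the fixed point $q_{k+1}=q_k+\dot q_k$ and $q_N=0$. The identities of Proposition 3.7 can then be composed, and $\Xi_n$ is a nonzero multiple of $(E_{N+1}\operatorname{Exp}R_N)(0)$. There are at most $L^{2d}$ blocks of scale $N$. By Lemma 3.3,
$$\big|(E_{N+1}\operatorname{Exp}R_N)(0)-1\big|\le\exp(L^{2d}\delta)-1<1 .$$
No condition on $\delta$ involved $n$ or $\mathcal N$. ∎

Let $\Phi_n=n^{-d}\log\Xi_n$ be the holomorphic branch which vanishes at $(K,s)=0$.

**Proposition 3.9.** *For $\|K\|_{\mathcal E}<\varepsilon/2$, $|s|<s_0/2$ and $\nu\in\mathcal N$, we have $|\Phi_n|\le2$, and $\Phi_n$ converges as $n\to\infty$.*

*Proof.* Since $\operatorname{Re}\Phi_n\le1$, the bound follows from the Borel–Carathéodory inequality applied to $t\mapsto\Phi_n(tK,ts,\nu)$.

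By Cauchy's estimates and density, it suffices to prove convergence for polynomial $K$. By Vitali's theorem it then suffices to treat the Taylor coefficients of $\Phi_n(t_1K,t_2s,t_3\nu)$ at $t=0$. By Wick's rule these are finite sums of connected graphs. Each line carries the symbol of $e^{-i\vartheta}\nabla A_0^{-1}\nabla^*$, which is bounded, continuous for $p\ne0$, and zero at $p=0$. Each vertex carries a trigonometric polynomial.

The momentum of a line is an integer combination of the loop momenta. If one of these combinations is trivial, the graph vanishes. Otherwise its value per site is a Riemann sum of a bounded, almost everywhere continuous function, and it converges. ∎

### 3.5 The free energy and the correlation functions

Let $\mathcal S(\varphi_0,T_0)=\{T:\ 0<|T|<T_0,\ |\arg T|<\varphi_0\}$. We use the branch of $\psi_n$ that tends to 0 as $T\to0$.

**Theorem 3.10.** *(a) Assume H0 and let $\varphi_0<\pi/2$. There is $T_0>0$ such that no $Z_n^{fl}$ has a zero in $\mathcal S=\mathcal S(\varphi_0,T_0)$. The functions $\psi_n$ and, for every source $\nu$, $G_n(\nu;\cdot)$ are bounded on $\mathcal S$ uniformly in $n$. They converge locally uniformly to holomorphic functions $\psi_\infty$ and $G_\infty(\nu;\cdot)$.*

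*(b) Assume H0 and H1. Let $\sum_ja_{j,n}T^j$ be the perturbation series of $\psi_n$. The limits $a_{j,\infty}=\lim_na_{j,n}$ exist, and $T_0$ can be chosen so that*
$$\Big|\psi_n(T)-\sum_{j<k}a_{j,n}T^j\Big|\le C^{k+1}k!\,|T|^k\tag{3.7}$$
*for all $k\ge0$, $n\le\infty$ and $T\in\mathcal S$. The same holds for $G_n(\nu;\cdot)$. For it $C$ is uniform in $\nu\in\mathcal N$, and $T_0$ does not depend on $\mathcal N$.*

*(c) Assume H2. Then (a) and (b) hold for the analytic continuations, with some $\varphi_0>\pi/2$.*

We state two consequences first.

**Corollary 3.11.** *Assume H2. The series $\mathcal B(t)=\sum_ja_{j,\infty}t^j/j!$ converges near 0 and continues analytically to a neighbourhood of $[0,\infty)$. For $0<T<T_0$,*
$$\psi_\infty(T)=\frac1T\int_0^\infty e^{-t/T}\mathcal B(t)\,dt .$$
*In the same way, every $G_\infty(\nu;T)$ and every moment of the gradient field is the Borel sum of its perturbation series.*

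*Proof.* The Nevanlinna–Sokal theorem [16] gives exactly these conclusions for a function that is holomorphic and satisfies (3.7) in the disc $\operatorname{Re}(1/T)>1/T_0$. This disc lies in the sector of Theorem 3.10(c). For the moments, (3.7) follows from Cauchy's formula in $\nu$. ∎

**Corollary 3.12.** *Assume H0. For $0<T<T_0$ the laws of $\nabla u$ under the periodic Gibbs measures converge weakly. The limiting free energy and all moments of the limiting measure are real analytic in $T$. Under H1, truncating the series at $k=\lfloor1/(CT)\rfloor$ gives an error $O(e^{-c/T})$, uniformly in the volume.*

*Proof.* The functions $G_n(\nu;T)$ converge and are uniformly bounded for $\nu\in\mathcal N$. The limit is therefore holomorphic in $\nu$. Lévy's continuity theorem gives the weak convergence, and Cauchy's formula gives the analyticity of the moments. The last claim follows from (3.7) and Stirling's formula. ∎

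**Proof of Theorem 3.10.** Fix a ray $\arg T=-\varphi$, and take $\vartheta$, $g$ and $M$ from Lemma 2.2. For part (c) we use its case (b) when $\varphi\ge\pi/4$, and complex conjugation when $\varphi\le-\pi/4$. This covers $|\varphi|\le\pi/2+\theta^2$. All constants below are uniform in the ray and in $n$.

*Analyticity and convergence.* Lemmas 2.1 and 2.2 give $\|K_g\|_{\mathcal E}\le C|g|\le\varepsilon/4$ for $|T|<T_0$. By (2.1) and Proposition 3.8, $Z_n^{fl}$ has no zeros in $\mathcal S$. By (2.4) it tends to 1 as $T\to0$, for each fixed $n$. Continuity along the ray identifies the branches, so
$$\psi_n(T)=\Phi_n(K_g,0,0),\qquad G_n(\nu;T)=\partial_s\Phi_n(K_g,0,g\nu).$$
Proposition 3.9 and Vitali's theorem give boundedness and convergence.

*The remainder estimate.* Write $\Psi(K,g)$ for $\Phi_n(K,0,0)$ or for $\partial_s\Phi_n(K,0,g\nu)$. For $\|K\|_{\mathcal E}\le\varepsilon/4$ and $|g|\le1$, it is bounded, holomorphic, and uniformly Lipschitz in $K$. We approximate $\Psi(K_g,g)$ by functions holomorphic in shrinking discs, with exponentially small differences. The idea that such differences give factorial remainders comes from the theory of Gevrey asymptotics [17].

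By H1 there is $\delta>0$ with the following property. For real $z$ and complex $g$ with $|g|\le1$ and $|gz|\le4\delta$, the function $Y=g^{-2}V(gz)-V_2(z)$ is holomorphic in $g$ and satisfies
$$|Y|\le\tfrac14z\cdot Mz,\qquad|\partial_z^\alpha Y|\le C|g|(1+|z|)^3\quad(|\alpha|\le\ell+4).$$
Let $\chi$ be smooth, equal to 1 for $|z|\le\delta$ and to 0 for $|z|\ge2\delta$. With $\tau_0$ small, put
$$\tau_j=2^{-j}\tau_0,\qquad K_{g,j}(z)=\chi(\tau_jz)K_g(z).$$
By Lemma 2.1, $g\mapsto K_{g,j}\in\mathcal E$ is holomorphic in the full disc $|g|<2\tau_j$, with norm at most $C|g|$. Thus $\phi_j(g)=\Psi(K_{g,j},g)$ is holomorphic in this disc.

Put $\Delta_0=\phi_0$ and $\Delta_j=\phi_j-\phi_{j-1}$. The difference $K_{g,j}-K_{g,j-1}$ vanishes for $|z|\le\delta/(2\tau_j)$. Lemma 2.1, with half of its Gaussian margin, gives
$$|\Delta_j(g)|\le Ce^{-c/\tau_j^2},\qquad|g|<2\tau_j .$$
The Taylor coefficients of $\Delta_j$ therefore satisfy $|\Delta_{j,i}|\le Ce^{-c/\tau_j^2}(2\tau_j)^{-i}$. Put $b_i=\sum_j\Delta_{j,i}$.

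Take $T_0\le\tau_0^2$. For $g$ on the ray choose $j_*$ with $\tau_{j_*+1}<|g|\le\tau_{j_*}$. By (2.5) and Lemma 2.1,
$$|\Psi(K_g,g)-\phi_{j_*}(g)|\le Ce^{-c/\tau_{j_*}^2}\le C4^ke^{-c/\tau_{j_*}^2}(|g|/\tau_{j_*})^{2k}.$$
For $j\le j_*$, the Taylor remainder of order $2k$ of $\Delta_j$ is at most $Ce^{-c/\tau_j^2}(|g|/\tau_j)^{2k}$. For $j>j_*$, the Taylor polynomial $\sum_{i<2k}\Delta_{j,i}g^i$ satisfies the same bound. Summing over $j$,
$$\Big|\Psi(K_g,g)-\sum_{i<2k}b_ig^i\Big|\le C4^k|g|^{2k}\sum_j\tau_j^{-2k}e^{-c/\tau_j^2}\le C^{k+1}k!\,|T|^k .$$

*The coefficients.* The number $b_i$ is the limit of the $i$-th Taylor coefficient of $\phi_j$ as $j\to\infty$. Each Taylor coefficient of $K_{g,j}$ is $\chi(\tau_jz)$ times a fixed polynomial, and it converges to that polynomial in $\mathcal E$. Hence $\sum b_ig^i$ is the formal sum of connected graphs.

A graph with $a$ lines and $b$ interaction vertices carries the factor $(e^{-i\vartheta}g^2)^{a-b}=T^{a-b}$. So this sum is the usual perturbation series in $T$, and it is the same for all rays. Its coefficients converge as $n\to\infty$ by the proof of Proposition 3.9. Therefore (3.7) also holds for $n=\infty$. ∎

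## 4 Concluding remarks

We comment on the hypotheses and on what remains open.

H0 is essentially the nondegeneracy assumption of [11], with more derivatives. It allows metastable wells, and the constant of stability may be arbitrarily small. Rotation invariant elastic energies are reduced to this setting in [11] by adding a discrete null Lagrangian.

The dipole systems of [1] have $V=V_2+\mathcal R$, where the Taylor remainder $\mathcal R$ is a sum of Fourier transforms of measures. If these have compact support and small second moments, H0 and H1 hold. Theorem 3.10(a,b) then controls all sufficiently low temperatures, with no spectral or summability assumption. Condition (H2α) is a further restriction. H2 holds, for example, when $\mathcal R$ is a small multiple of $\sum_iz_i^3e^{-z_i^2}$.

H2 also covers strongly anharmonic crystals. On the face-centred cubic lattice let
$$H(u)=\sum_x\sum_yv\big(y\cdot(u(x+y)-u(x))\big),\qquad v(t)=\tfrac12t^2+\tfrac a3t^3+\tfrac b4t^4,$$
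where $y$ runs over the six edges $x_i-x_j$ of an elementary tetrahedron. The form $|z|^2$ is stable. Its symbol is
$$\sum_{i<j}|\alpha_i-\alpha_j|^2\,|\beta_i-\beta_j|^2,\qquad\alpha_j=e^{ip\cdot x_j},\quad\beta_j=x_j\cdot\hat u .$$
This sum is positive unless $\alpha$ or $\beta$ is constant, so by homogeneity it is at least $c|p|^2|\hat u|^2$. If $a^2<4b$, then $tv'(t)\ge c(t^2+t^4)$ and H2 holds. For $3b<a^2<4b$ the potential is neither convex nor even, and Corollary 3.11 applies.

A condition of the type (H2β) cannot be omitted from Theorem 3.10(c).

**Proposition 4.1.** *Let $d=m=1$ and $D=\nabla$, and let $V$ be even and satisfy H0. Suppose that $\psi_\infty$ has a bounded holomorphic extension to $\mathcal S(\varphi_0,T_0)$ with $\varphi_0>\pi/2$. Then $zV'(z)>0$ for all $z\ne0$.*

*Proof.* The gradients are independent variables conditioned to have sum zero. By the local central limit theorem,
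$$\int e^{-\beta V(z)}dz=c\,\beta^{-1/2}e^{\psi_\infty(1/\beta)}.$$
Hence the length $\mathcal V(E)$ of the set $\{V\le E\}$ is the inverse Laplace transform of $c\,\beta^{-3/2}e^{\psi_\infty(1/\beta)}$. Bending the ends of the contour into the left half-plane shows that $\mathcal V$ is real analytic for $E>0$. If $V'(z_0)=0$ with $z_0\ne0$, then $E_0=V(z_0)>0$ and $\mathcal V(E_0+\delta)-\mathcal V(E_0-\delta)\ge c\sqrt\delta$ for small $\delta$. This is a contradiction. ∎

Our results concern periodic boundary conditions and tori whose side is a power of 2. We have not proved the independence of boundary conditions, which is also considered in [1]. As in the bounded dipole model of that paper, each particle interacts with a fixed finite set of neighbours. The exchange of particles, and with it the formation of the crystal itself, lies outside this model.
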